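\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Reducible surgeries on $2$-bridge links]
{Reducible surgeries on $2$-bridge links\\ and degrees of trace polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A. Hatcher and W. Thurston \cite{HT} proved that the only $2$-bridge knots with a reducible surgery are torus knots. For links of two components, Y.-Q. Wu \cite{W} used laminations to reduce the question to the links $L([r,s])$, where $[r,s]=1/(r+1/s)$ and $r,s$ are odd. H. Goda, C. Hayashi and H.-J. Song \cite{GHS} then determined the reducible surgeries on these links. We give a short algebraic proof of their theorem.

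Leaving out torus links and passing to the mirror image if necessary, we assume throughout that
\[
r=2w+1,\quad s=2u+1,\qquad w\ge 1,\qquad u\ge 1\ \text{ or }\ u\le -2 .
\]
We write $L([r,s])[\gamma_1,\gamma_2]$ for the result of surgery with non-meridional slopes $\gamma_1,\gamma_2\in\mathbb{Q}$. The handedness of the link is fixed in Section 2 so that the signs agree with those of \cite{GHS}. A reflection changes the signs of $r,s,\gamma_1,\gamma_2$.

\begin{theorem}[{\cite[Theorem 1.2]{GHS}}]\label{thm:red}
The manifold $L([r,s])[\gamma_1,\gamma_2]$ is reducible exactly in the following cases.
\begin{enumerate}
\item
\begin{enumerate}
\item $\{\gamma_1,\gamma_2\}=\{u-w+1,\ u-w-1\}$.
\item $\gamma_1=\gamma_2=u-w$.
\end{enumerate}
\item $(w,u)=(1,-2)$ and $\{\gamma_1,\gamma_2\}=\{-1,-6\}$.
\end{enumerate}
\end{theorem}

The proof in \cite{GHS} starts from the classification of essential surfaces by W. Floyd and A. Hatcher \cite{FH}. It lists all the minimal edge-paths for $L([r,s])$, computes the boundary slopes and genera of the corresponding surfaces, and finds those of genus zero. The manifolds in question are also fillings of the chain link L8n7, so they come under the computer-assisted classification of exceptional fillings by B. Martelli, C. Petronio and F. Roukema \cite{MPR}.

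We use neither classification. Unless it is $S^1\times S^2$, a reducible surgery has a free product of two cyclic groups as its fundamental group. Such a group embeds in $PSL_2(\C[t])$ in such a way that the commutator of \emph{every} generating pair has a trace of degree $2$. The link group has several evident generating pairs, and comparing them determines the slopes. From $3$-manifold theory we need only Haken's lemma and the sphere theorem.

\begin{remark}
\begin{enumerate}
\item
Trace polynomials for free products of cyclic groups are a standard tool; see G. Baumslag, J. Morgan and P. Shalen \cite{BMS}. S. Boyer and X. Zhang \cite{BZ} applied the corresponding curves of characters to reducible fillings. The invariance of the commutator trace under a change of free basis goes back to Nielsen.
\item
The calculation closest to ours is that of K. Petersen and A. Tran \cite{PT}, who found the character varieties of $L([r,s])$. Up to notation, the traces $P,Q$ of Section 4 and the first identity in \eqref{eq:PQ} appear there, and \eqref{eq:xy} corresponds to their defining equation. We derive all the identities we use.
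\item
The results of \cite{GHS} on surgery along a single component are not treated here.
\end{enumerate}
\end{remark}

Section 2 describes the link group, and Section 3 contains the lemma on generating pairs. Necessity in Theorem \ref{thm:red} is proved in Section 4 and sufficiency in Section 5. In Appendix A we exclude $S^1\times S^2$ by means of the Alexander module.

\section{The group of $L([r,s])$}

Set $n=u-w$ and $N=(rs+1)/2=ru+w+1$. Note that $|N|\ge 3w+1$. In the free group on $a,b$, put
\begin{gather*}
x=ab,\qquad z=bx^w,\qquad y=bx^wa^{-1}x^{-w}=z^2x^{-r},\\
\lambda_1=x^{-w}y^{-u-1},\qquad \lambda_2=x^{-w-1}y^{u}.
\end{gather*}
Then $x,z$ is also a basis, with $b=zx^{-w}$ and $a^{-1}=zx^{-w-1}$.

\begin{lemma}\label{lem:group}
The group of $L([r,s])=L_1\cup L_2$ is
$\Gamma=\langle a,b\mid a\lambda_1=\lambda_1a\rangle$.
The elements $a,\lambda_1$ are the meridian and the curve of slope $n+1$ on $\partial N(L_1)$, and $b,\lambda_2$ are the meridian and the curve of slope $n-1$ on $\partial N(L_2)$. Either of $a,b$ together with either of $x,y$ generates $\Gamma$.
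\end{lemma}

\begin{proof}
The standard diagram has two twist regions. They are separated by a sphere $S$ meeting the link in four points, numbered cyclically. Inside $S$, two strands run from the points $1,2$ to the points $3,4$ with $r$ left-handed half twists. Outside, two strands run from $2,3$ to $4,1$ with $s$ right-handed half twists. Let $a,b,c,d$ be the Wirtinger meridians at the four points, right-handed about the inward direction, with $abcd=1$. Put $x=ab$ and $y=bc$.

A left-handed half twist changes a pair of meridians $(e,f)$ to $(efe^{-1},e)$. By induction on $|k|$, along $2k+1$ half twists the strands starting as $e$ and $f$ are conjugated by the words $(ef)^ke^{-k}$ and $(ef)^{k+1}f^{-k-1}$ respectively. This applies to $(a,b)$ inside $S$ and, by reflection in $S$, to $(b,c)$ outside. Hence
\begin{equation}\label{eq:wirt}
c^{-1}=x^wax^{-w},\qquad a^{-1}=y^{u+1}cy^{-u-1}.
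\end{equation}
The two relations for $d$ follow from these and $abcd=1$. Eliminating $c$ and $d$ gives the word for $y$ and the presentation above. By the second relation in \eqref{eq:wirt}, each of $\langle a,y\rangle$ and $\langle b,y\rangle$ contains $a$, $b$ and $c$. The assertion about $x$ is clear.

Neither component crosses itself. So the preferred longitudes are the inverses of the conjugating words read once around the components, namely
\begin{align*}
\bigl(y^{u+1}c^{-u-1}\cdot x^wa^{-w}\bigr)^{-1}&=a^{-n-1}\lambda_1,\\
\bigl((y^ub^{-u})^{-1}\cdot x^{w+1}b^{-w-1}\bigr)^{-1}&=b^{w+1}\lambda_2b^{-u}=b^{-n+1}\lambda_2 .\qedhere
\end{align*}
\end{proof}

{\bf The surgered manifold}.
Write $\gamma_i=n+p_i/q_i$ with $p_i,q_i$ coprime and $q_i\ge1$. The fundamental group $G$ of $M=L([r,s])[\gamma_1,\gamma_2]$ is the quotient of $\Gamma$ by the relators
\[
R_1=\lambda_1^{q_1}a^{p_1-q_1},\qquad R_2=\lambda_2^{q_2}b^{p_2+q_2}.
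\]
The cores of the filled solid tori give elements $g,h\in G$ with
\begin{equation}\label{eq:core}
a=g^{q_1},\quad \lambda_1=g^{q_1-p_1},\qquad b=h^{q_2},\quad \lambda_2=h^{-p_2-q_2}.
\end{equation}

{\bf The symmetry}.
Define an automorphism $\sigma$ of the free group by $\sigma(a)=b$ and $\sigma(x)=x$. Then $\sigma(b)=x^{-1}ax$, so $\sigma^2$ is inner. From $y=bx^wbx^{-w-1}$ we get
\[
\sigma(y)=b^{-1}y^{-1}b,\qquad \sigma(\lambda_1)=x^{-w}b^{-1}y^{u+1}b=b\lambda_2b .
\]
Since $b\lambda_2b$ has slope $n+1$, the map $\sigma$ induces an automorphism of $\Gamma$ which exchanges the two peripheral subgroups up to conjugacy and preserves slopes. Thus composing $\Gamma\to G$ with $\sigma$ exchanges the roles of $\gamma_1$ and $\gamma_2$.

\section{Trace polynomials}

For $f_1,f_2\in\C[t]$, we write $f_1\doteq f_2$ if $f_1$ is a non-zero constant times $f_2$. For $U\in SL_2(\C[t])$ and $m\in\Z$, define $[m]_U\in\C[t]$ by
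\[
[0]_U=0,\qquad [1]_U=1,\qquad [m+1]_U+[m-1]_U=(\tr U)\,[m]_U .
\]
If $m\ne0$, this is a polynomial of degree $|m|-1$ in $\tr U$, and $[-m]_U=-[m]_U$. The Cayley--Hamilton theorem gives
\begin{equation}\label{eq:CH}
U^m=[m]_U\,U-[m-1]_U\,I .
\end{equation}
In particular, $[m]_U=0$ implies $U^m=\pm I$.

Put $\kappa(U,V)=-\det(UV-VU)=\tr(UVU^{-1}V^{-1})-2$. It is symmetric in $U,V$ and independent of their signs. By the definition and \eqref{eq:CH},
\begin{equation}\label{eq:rules}
\kappa(U,U^iVU^j)=\kappa(U,V),\qquad \kappa(U^m,V)=[m]_U^2\,\kappa(U,V).
\end{equation}
We also use Fricke's identities
\begin{equation}\label{eq:Fricke}
\begin{aligned}
\tr U\,\tr V&=\tr (UV)+\tr (UV^{-1}),\\
\kappa(U,V)&=(\tr U)^2+(\tr V)^2-\tr (UV)\tr (UV^{-1})-4 .
\end{aligned}
\end{equation}
They show that $\kappa(U,V)$ is constant if $\tr U$, $\tr V$ and $\tr(UV)$ are.

\begin{lemma}\label{lem:pair}
Let $G$ be a free product of two non-trivial cyclic groups. There are an embedding $G\subset SL_2(\C[t])/\{\pm I\}$ and a polynomial $\kappa_0$ of degree $2$ such that $\kappa(U,V)\doteq\kappa_0$ whenever $U,V$ generate $G$.
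\end{lemma}

\begin{proof}
Choose $\xi,\eta\in\C^*$ so that the orders of $\xi^2,\eta^2$ are those of the two factors. Send generators of the factors to
\[
X=\begin{pmatrix}\xi&1\\0&\xi^{-1}\end{pmatrix},\qquad
Y=\begin{pmatrix}\eta&0\\t&\eta^{-1}\end{pmatrix}.
\]
This is injective on each factor. An element not conjugate into a factor is conjugate to a reduced word $X^{i_1}Y^{j_1}\cdots X^{i_k}Y^{j_k}$ with $k\ge1$. The coefficient of $t^k$ in its trace is $\prod_l[i_l]_X[j_l]_Y\ne0$. Hence we have an embedding. By \eqref{eq:Fricke}, $\kappa_0=\kappa(X,Y)$ has degree $2$.

Let $U,V$ generate $G$, and let $\mathcal A$ be the $\C[t]$-algebra of matrices which they generate. It contains $U^{-1}$ and $V^{-1}$, and hence $X$ and $Y$. Put $C=UV-VU$. Then $UC+CU=U^2V-VU^2=(\tr U)C$, that is, $UC=CU^{-1}$. Likewise $VC=CV^{-1}$. So $C\mathcal A$ is a two-sided ideal of $\mathcal A$, and the quotient is commutative. Therefore $XY-YX\in C\mathcal A$. Taking determinants, we see that $\kappa(U,V)$ divides $\kappa_0$. The same argument with the two pairs exchanged shows that $\kappa_0$ divides $\kappa(U,V)$.
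\end{proof}

\section{Proof of necessity}

Suppose that $M$ is reducible. Then it is $S^1\times S^2$ or a non-trivial connected sum, and Lemma \ref{lem:Z} excludes the former. A $2$-bridge link has an unknotting tunnel, so $M$ has Heegaard genus at most $2$. By Haken's lemma \cite{Ha}, Heegaard genus is additive under connected sum. Hence both summands have genus $1$, and $G$ is a free product of two non-trivial cyclic groups.

Embed $G$ as in Lemma \ref{lem:pair}. Choose matrices for $a,b,g,h$, and let $x,y,z$ be the matrices given by the words of Section 2. Relations in $G$ then hold up to sign. Put
\[
P=\tr z=\tr(bx^w),\qquad Q=\tr(ax^w).
\]
The symmetry $\sigma$ exchanges $P$ and $Q$, and preserves $\tr x$ and $\tr y$.

By Lemmas \ref{lem:group} and \ref{lem:pair}, we have $\kappa\doteq\kappa_0$ for $(z,x)$ and for every pair consisting of one of $a,b,g,h$ and one of $x,y$. Comparing $\kappa(a,x)$ with $\kappa(g,x)$, and $\kappa(b,x)$ with $\kappa(h,x)$, we obtain
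\begin{equation}\label{eq:q}
[q_1]_g\doteq[q_2]_h\doteq1 .
\end{equation}
Since $y=z^2x^{-r}$, we have $\kappa(x,y)=\kappa(x,z^2)\doteq P^2\kappa_0$. Now apply \eqref{eq:rules} to the two expressions $g^{q_1-p_1}$ and $x^{-w}y^{-u-1}$ for $\lambda_1$. This gives
\[
[p_1-q_1]_g^2\,\kappa_0\doteq\kappa(\lambda_1,y)=[w]_x^2\,\kappa(x,y)\doteq[w]_x^2P^2\kappa_0 .
\]
Treating $\kappa(\lambda_1,x)$, $\kappa(\lambda_2,y)$ and $\kappa(\lambda_2,x)$ in the same way, we obtain
\begin{equation}\label{eq:P}
\begin{aligned}
{}[p_1-q_1]_g&\doteq[w]_xP\doteq[u+1]_yP,\\
{}[p_2+q_2]_h&\doteq[w+1]_xP\doteq[u]_yP .
\end{aligned}
\end{equation}
By the symmetry,
\begin{equation}\label{eq:Q}
[p_2-q_2]_h\doteq[w]_xQ,\qquad [p_1+q_1]_g\doteq[w+1]_xQ .
\end{equation}
Finally, take $U=z$ and $V=zx^{-r}=(x^wa)^{-1}$ in \eqref{eq:Fricke}. Then $UV=y$, and
\begin{equation}\label{eq:PQ}
PQ=\tr y+\tr x^r,\qquad P^2+Q^2-\tr y\,\tr x^r-4\doteq[r]_x^2\,\kappa_0 .
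\end{equation}
Note that, when $P\ne0$, the relations \eqref{eq:P} imply
\begin{equation}\label{eq:xy}
[w]_x\doteq[u+1]_y,\qquad [w+1]_x\doteq[u]_y .
\end{equation}
There are three cases, one for each conclusion of Theorem \ref{thm:red}.

\medskip
{\bf The case of $PQ=0$}.
By the symmetry we may assume $P=0$. Then \eqref{eq:P} and \eqref{eq:core} give $\lambda_1=\lambda_2=1$ in $G$, and hence
\begin{equation}\label{eq:ab}
a^{p_1-q_1}=b^{p_2+q_2}=1\quad\text{in }G.
\end{equation}
Moreover $z^2=-I$, so $y=x^{-r}$ and $x^{-N}=\lambda_2=1$ in $G$. Thus $\tr x$ is constant. Since $\kappa(z,x)$ is not constant, neither is $\tr(zx)$. By \eqref{eq:CH}, $\tr(zx^j)=[j]_x\tr(zx)$, so
\[
\tr b=-[w]_x\tr(zx),\qquad \tr a=-[w+1]_x\tr(zx).
\]
Each of these traces is non-constant or zero. So each of $a,b$ has order $\infty$ or $2$ in $G$, and both exponents in \eqref{eq:ab} are even.

In the dihedral group $\langle x,z\mid x^N=z^2=(zx)^2=1\rangle$, the words $\lambda_1,\lambda_2,a^2,b^2$ are trivial. Therefore this group is a quotient of $G$, and $x$ has order at least $|N|>w+1$ in $G$. It follows that $[w]_x$ and $[w+1]_x$ are non-zero, so $a$ and $b$ have infinite order. Now \eqref{eq:ab} gives $p_1=q_1$ and $p_2=-q_2$. This is (1)(a).

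\medskip
{\bf The case of $PQ\ne0$ with $\tr x$ constant}.
One of $|u|,|u+1|$ is at least $2$, so $\tr y$ is constant by \eqref{eq:xy}. The first identity in \eqref{eq:PQ} shows that $P$ and $Q$ are constant, and then the second shows that $[r]_x=0$. Thus $x^r=1$ in $G$. We have $x\ne1$ because $G$ is not cyclic, and $w$ is prime to $r$, so $[w]_x\neq0$. Hence $\kappa(b,x^w)\doteq[w]_x^2\kappa_0$ is not constant. As $\tr x^w$ and $\tr(bx^w)$ are constant, $\tr b$ is not, and so $\tr h$ is not.

By \eqref{eq:P} and \eqref{eq:Q}, both $[p_2+q_2]_h$ and $[p_2-q_2]_h$ are constant. Therefore $|p_2|+q_2\le1$, that is, $p_2=0$. By the symmetry, $p_1=0$. This is (1)(b).

\medskip
{\bf The case of $PQ\ne0$ with $\tr x$ non-constant}.
Put $k=\deg\tr x>0$. By \eqref{eq:xy}, $\tr y$ has a positive degree $k'$, and
\[
(w-1)k=(|u+1|-1)k',\qquad wk=(|u|-1)k' .
\]
Subtraction gives $k=(|u|-|u+1|)k'$. Hence $u<0$, $k'=k$ and $u=-w-1$.

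By the symmetry we may assume $\deg P\le\deg Q$. The first identity in \eqref{eq:PQ} gives $\deg P+\deg Q=(2w+1)k$. In the second, the right side has degree $4wk+2$, while $P^2$ and $\tr y\,\tr x^r$ have degree at most $(2w+2)k\le 4wk$. Therefore
\[
\deg Q=2wk+1,\qquad \deg P=k-1 .
\]
By \eqref{eq:P} and \eqref{eq:Q}, the polynomials $[p_1-q_1]_g$ and $[p_1+q_1]_g$ are non-zero of degrees $wk-1$ and $3wk+1$. So $m=\deg\tr g$ is positive, $q_1=1$ by \eqref{eq:q}, and
\[
(|p_1-1|-1)\,m=wk-1,\qquad (|p_1+1|-1)\,m=3wk+1 .
\]
Subtraction gives $p_1>0$ and $m=wk+1$. Then $wk+1$ divides $wk-1$. This forces $w=k=1$, and so $u=-2$ and $p_1=2$.

Now $[p_2+q_2]_h$ and $[p_2-q_2]_h$ have degrees $1$ and $3$. Hence $\deg\tr h=1$, and $q_2=1$ by \eqref{eq:q}. Thus $|p_2+1|=2$ and $|p_2-1|=4$, that is, $p_2=-3$. Since $n=-3$, we have $(\gamma_1,\gamma_2)=(-1,-6)$. This is (2). \qed

\section{Proof of sufficiency}

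By the sphere theorem, a closed orientable irreducible $3$-manifold with infinite fundamental group is aspherical, so its fundamental group is torsion-free (see \cite{He}). It is therefore enough to show that $G$ is a free product of two non-trivial finite groups. In each case below, $R_1=1$ makes $\lambda_1$ a power of $a$, so the relation of $\Gamma$ is redundant.

\medskip
{\bf Calculation for (1)(a)}.
The relations $\lambda_1=\lambda_2=1$ read $y^{u+1}=x^{-w}$ and $y^u=x^{w+1}$. They are equivalent to $y=x^{-r}$ and $x^N=1$. Since $y=z^2x^{-r}$, we obtain $G=\langle x,z\mid x^N=z^2=1\rangle\cong\Z_{|N|}*\Z_2$.

\medskip
{\bf Calculation for (1)(b)}.
The relations $\lambda_1=a$ and $\lambda_2b=1$ read $y^uz=1$ and $y^uz=x^r$. They imply $x^r=1$ and $y=z^2$, and we obtain $G=\langle x,z\mid x^r=z^s=1\rangle\cong\Z_r*\Z_{|s|}$.

\medskip
{\bf Calculation for (2)}.
Here $y=bxbx^{-2}$. The relation $\lambda_1a=1$ reads $y=xbx^{-1}$, that is, $bxb=xbx$. Given this, $R_2=x^{-2}y^{-2}b^{-2}=(b^2x)^{-2}$. In the basis $z=bx$, $v=bxb$, the two relations become $v^2=z^3$ and $v^2=1$. Thus $G\cong\Z_3*\Z_2$. \qed

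\appendix
\section{Calculation for $S^1\times S^2$}

\begin{lemma}\label{lem:Z}
For any $\gamma_1,\gamma_2\in\mathbb{Q}$, the group $G$ is not infinite cyclic.
\end{lemma}

\begin{proof}
Suppose that $G=\langle t\rangle\cong\Z$. Then $a=t^A$ and $b=t^B$ with $A,B$ coprime, and $x=t^{A+B}$, $y=t^{B-A}$. Let $K$ be the kernel of $\Gamma\to G$, and regard $H=H_1(K;\C)$ as a module over $\Lambda=\C[t^{\pm1}]$. It is generated by the classes of $R_1$ and $R_2$. Since $R_1$ commutes with $a$ and $R_2$ with $b$, these classes are annihilated by $t^A-1$ and $t^B-1$ respectively.

We compute $H$ by Fox calculus \cite{F}, as the first homology of the infinite cyclic cover of a presentation complex of $\Gamma$. We use the generators $a,x$ and the relator $W=a\lambda_1^{-1}a^{-1}\lambda_1$, where
\[
\lambda_1^{-1}=y^{u+1}x^w,\qquad y=a^{-1}x^{w+1}a^{-1}x^{-w}.
\]
All derivatives are evaluated in $\Lambda$. Write $(m)_v$ for the Laurent polynomial $(v^m-1)/(v-1)$ in $v$.

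\medskip
{\bf The case of $AB\ne0$}.
By the first paragraph, $\dim_{\C}H\le|A|+|B|$. The greatest common divisor of $t^A-1$ and $t^{A+B}-1$ is $t-1$. So the module of $1$-cycles is freely generated by one cycle, whose coefficient on the edge $x$ is $(t^A-1)/(t-1)$. On the other hand, $\partial W/\partial x=(t^A-1)\Delta$, where
\begin{align*}
\Delta=\frac{\partial\lambda_1^{-1}}{\partial x}
&=(u+1)_y\bigl(a^{-1}(w+1)_x-y\,(w)_x\bigr)+y^{u+1}(w)_x\\
&=a^{-1}\bigl((w+1)_x(u+1)_y-b\,(w)_x(u)_y\bigr).
\end{align*}
Hence $H\cong\Lambda/((t-1)\Delta)$.

The two products in the last line are non-zero. Their exponents of $t$ span intervals with the same midpoint $(w(A+B)+u(B-A))/2$. With $\alpha=|A+B|$ and $\beta=|B-A|$, the lengths of these intervals are
\[
w\alpha+(|u+1|-1)\beta\qquad\text{and}\qquad (w-1)\alpha+(|u|-1)\beta .
\]
They differ by $\alpha\pm\beta$, which is non-zero because $AB\ne0$. So the extreme terms of the longer product do not cancel. The first length is at least $\alpha$, and one of the two is at least $\beta$. Therefore
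\[
\dim_{\C}H\ge1+\max(\alpha,\beta)=1+|A|+|B|,
\]
which is a contradiction.

\medskip
{\bf The case of $AB=0$}.
By the symmetry and the choice of $t$, we may assume $A=0$ and $B=1$. Then $R_1=1$ gives $u+1=-w$, so $\lambda_1=x^{-w}y^w$. Both $a$ and $\lambda_1$ lift to loops, so the boundary of the $2$-cell is the zero chain. Hence $H\cong\Lambda$, freely generated by the class of $a$. The class of $R_2$ is annihilated by $t-1$, so it is zero. Thus the class of $R_1$ must be a unit of $\Lambda$. But $\partial y/\partial a=-1-t^{w+1}$, so this class is
\[
p_1-q_1-q_1t^{-w}(w)_t(1+t^{w+1})=p_1-q_1\sum_{j=-w}^{w}t^j .
\]
It is not a unit, since $w\ge1$ and $q_1\ne0$.
\end{proof}

\begin{thebibliography}{MPR}

\bibitem[BMS]{BMS}
G. Baumslag, J. W. Morgan and P. B. Shalen,
\emph{Generalized triangle groups},
Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 25--31.

\bibitem[BZ]{BZ}
S. Boyer and X. Zhang,
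\emph{On Culler--Shalen seminorms and Dehn filling},
Ann. of Math. \textbf{148} (1998), 737--801.

\bibitem[FH]{FH}
W. Floyd and A. Hatcher,
\emph{The space of incompressible surfaces in a $2$-bridge link complement},
Trans. Amer. Math. Soc. \textbf{305} (1988), 575--599.

\bibitem[F]{F}
R. H. Fox,
\emph{Free differential calculus I},
Ann. of Math. \textbf{57} (1953), 547--560.

\bibitem[GHS]{GHS}
H. Goda, C. Hayashi and H.-J. Song,
\emph{Dehn surgeries on $2$-bridge links which yield reducible $3$-manifolds},
J. Knot Theory Ramifications \textbf{18} (2009), 917--956; arXiv:math/0512116.

\bibitem[Ha]{Ha}
W. Haken,
\emph{Some results on surfaces in $3$-manifolds},
Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem[HT]{HT}
A. Hatcher and W. Thurston,
\emph{Incompressible surfaces in $2$-bridge knot complements},
Invent. Math. \textbf{79} (1985), 225--246.

\bibitem[He]{He}
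J. Hempel,
\emph{$3$-Manifolds},
Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem[MPR]{MPR}
B. Martelli, C. Petronio and F. Roukema,
\emph{Exceptional Dehn surgery on the minimally twisted five-chain link},
arXiv:1109.0903.

\bibitem[PT]{PT}
K. L. Petersen and A. T. Tran,
\emph{Character varieties of double twist links},
arXiv:1411.0758.

\bibitem[W]{W}
Y.-Q. Wu,
\emph{Dehn surgery on arborescent links},
Trans. Amer. Math. Soc. \textbf{351} (1999), 2275--2294.

\end{thebibliography}

\end{document}
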